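\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathtt{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Replaying a Sieve: Monotonicity Is Not Needed for Semi-Streaming Submodular Maximization under a Matroid Constraint}
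\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximization of a non-negative submodular function subject to a matroid constraint in one pass over an adversarially ordered stream. For monotone functions the problem is nearly settled: a semi-streaming algorithm achieves the ratio $\beta\approx 3.146$ (Feldman et al., 2022), and none achieves $3.139$ (Hajiaghayi et al., 2026). For non-monotone functions the best known ratio was about $5.205$. We eliminate the gap between the two cases by giving a deterministic semi-streaming $(\beta+\varepsilon)$-approximation algorithm for non-monotone functions. This determines the best single-pass ratio to within $0.008$. The result comes from a general reduction, valid for every constraint, which removes the monotonicity assumption from a broad class of streaming algorithms at an arbitrarily small loss. The reduction ends with an exhaustive search over the stored elements. For matroids we also show how to replace this search, and obtain a polynomial time semi-streaming $3.263$-approximation algorithm.
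\end{abstract}

\section{Introduction}

Many tasks in data summarization and machine learning ask for a valuable subset of a data set that is too large to store. Value is often modeled by a \emph{submodular} function, which is a set function $f\colon 2^\cN\to\mathbb{R}$ satisfying
\[
 f(A\cup\{u\})-f(A)\geq f(B\cup\{u\})-f(B)
 \qquad\text{for all } A\subseteq B\subseteq\cN,\ u\in\cN\setminus B .
\]
Such a function is \emph{monotone} if adding elements never decreases it. Cut functions and objectives that penalize redundancy are not monotone. A \emph{semi-streaming} algorithm reads the elements of $\cN$ once, in an adversarial order, and uses $\tilde O(k)=k\polylog(k,|\cN|)$ space, where $k$ is the largest size of a feasible set. It is a $\rho$-approximation if the expected value of its output is at least a $1/\rho$ fraction of the optimum.

The first semi-streaming algorithms assumed monotonicity. Badanidiyuru et al.~\cite{BMKK} obtained the ratio $2+\varepsilon$ for a cardinality constraint, which is optimal~\cite{FNSZ}, and Chakrabarti and Kale~\cite{CK} obtained the ratio $4$ for a matroid constraint. A line of later work asked how much must be lost without this assumption. For a cardinality constraint, Alaluf and Feldman~\cite{AF} obtained $3+\varepsilon$ with unrestricted running time and $4.282$ in polynomial time. Alaluf et al.~\cite{AEFNS} improved both bounds, the first one to the optimal $2+\varepsilon$.

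For a matroid constraint a large gap has remained. Throughout the paper, let
\[
 \alpha=1.14619\ldots\ \text{ be the positive root of }\ e^\alpha=\alpha+2,
 \qquad\text{and let}\qquad \beta=\alpha+2=3.14619\ldots
\]
Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{FLNSZ} gave a $(\beta+\varepsilon)$-approximation for monotone functions. Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} recently proved that no single-pass algorithm with $k\polylog|\cN|$ bits of memory can guarantee a $0.31857$ fraction of the optimum, whatever its running time. This rules out the ratio $3.139$, and they conjecture that $\beta$ is optimal. For non-monotone functions the ratio went from $4+e+\varepsilon\approx 6.718$~\cite{CGQ} to $5.828$~\cite{FKK} and then to about $5.205$~\cite{FLNSZ}. We are not aware of a better published ratio, even with unrestricted running time.

The obstacle is the following. Without monotonicity, the usual analyses compare the output with $f(OPT\cup A)$ rather than with $f(OPT)$, where $A$ is a set of elements that the algorithm has accepted. One remedy is to accept every element with a bounded probability, but this weakens the algorithm's own solution. Another is to run a chain of copies of the algorithm, each reading what the previous one discards. Then a copy misses the optimal elements held by its predecessors. The known analyses for matroids~\cite{CGQ,HKFK} pay for these elements with separate offline solutions, which adds to the approximation ratio.

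We show that the missed elements need not be paid for. They are still in memory, so a copy \emph{could} be given them after the stream ends. It would then have seen all of $OPT$, and its solution would still consist of stored elements. This replay argument gives a reduction (Theorem~\ref{thm:reduction}) that works for every constraint and loses only a factor of $1+\varepsilon$. For matroids it yields our first result.

\begin{theorem}\label{thm:exp}
For every constant $\varepsilon\in(0,1]$, there is a deterministic single-pass semi-streaming $(\beta+\varepsilon)$-approximation algorithm for maximizing a non-negative, not necessarily monotone, submodular function over a matroid of rank $k$. It stores $O(k\varepsilon^{-2}\log(2k/\varepsilon))$ elements.
\end{theorem}

Together with~\cite{HMM}, this places the optimal ratios for monotone and for non-monotone functions in the same interval $[3.139,\,3.147]$. If the conjecture of~\cite{HMM} holds, then Theorem~\ref{thm:exp} is exactly optimal.

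The algorithm of Theorem~\ref{thm:exp} takes $2^{\tilde O(k)}\cdot|\cN|$ time, and the replay argument gives no efficient way to find the good solution, because we do not know which stored elements to replay. Our second result shows that polynomial time costs less than $4\%$.

\begin{theorem}\label{thm:poly}
For every constant $\varepsilon\in(0,1]$, the same problem has a randomized \emph{polynomial time} single-pass semi-streaming algorithm with approximation ratio
\[
 \beta+\frac{1}{4(\beta-1)}+\varepsilon ,
\]
which is below $3.263$ for small $\varepsilon$. It stores $O(k\varepsilon^{-2}\log(2k/\varepsilon))$ elements.
\end{theorem}

The main step towards Theorem~\ref{thm:poly} is a quantitative form of the replay argument (Proposition~\ref{prop:key}). It says that a copy can make room for a $1/(\beta-1)$ fraction of all the optimal elements it missed, with no loss in its guarantee. We then search for the right use of this room with a no-regret procedure. We do not know whether the ratio $\beta+\varepsilon$ can be reached in polynomial time.

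Several ingredients come from earlier work. Chains of copies go back to Gupta et al.~\cite{GRST}, and were used in streams in~\cite{CGQ,MJK,HKFK}. Our contribution here is their lossless analysis. The closest precedent is~\cite{AEFNS}, which combines stored optimal elements with the solution of a copy by a calculation specific to cardinality constraints. Each copy in our chain runs a version of the algorithm of~\cite{FLNSZ}. Reserving capacity for the stored part of the optimum was used for monotone submodular matching by Hajiaghayi, Monemizadeh and Yang~\cite{HMY}. Finally, our no-regret procedure uses a scaled form of an inequality of Aggarwal and Lu~\cite{AL}. We prove all that we need from these works.

\subsection{Additional Related Work}

Offline, the best polynomial time ratio for a monotone function over a matroid is $e/(e-1)$~\cite{CCPV,NW}. For non-monotone functions Buchbinder and Feldman~\cite{BF} obtained $1/0.401$. Recent work on the continuous version of the problem obtained $9/4$~\cite{AL} and $1/(2\sqrt3-3)\approx2.155$~\cite{AD}, while ratios below $17/8$ require exponential time~\cite{FK}.

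The constant $\beta$ appeared earlier in an online algorithm with free disposal for monotone functions over partition matroids~\cite{CHJKT}. For streaming under a matching constraint, the ratios $3+2\sqrt2\approx5.828$ for monotone functions and $4+2\sqrt3\approx7.464$ for non-monotone ones appear in~\cite{LW,HS}, and the former was improved to $4.525$ in~\cite{HMY}. As a further example of our reduction, Appendix~\ref{app:matching} obtains $3+2\sqrt2+\varepsilon$ for non-monotone functions with unrestricted running time. Streams in random order are studied in~\cite{BFLS}.

\section{Preliminaries}

The objective $f\colon2^\cN\to\mathbb{R}_{\geq0}$ is always non-negative and submodular. The family of feasible sets is $\cI$, and it contains $\varnothing$. We denote by $OPT$ an optimal feasible set, and let $\opt(U)=\max\{f(S): S\subseteq U,\ S\in\cI\}$. Algorithms know $k\geq1$, and may query the value and the feasibility of sets of stored elements. An element or a number takes $O(1)$ words, and arithmetic operations take unit time.

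In a matroid we discard loops on arrival, so we assume that there are none. Then the quantity
\[
 \mu=\max\Big\{f(\varnothing),\ \max_{u\in\cN}f(\{u\})\Big\}
\]
is at most $f(OPT)$. Submodularity and non-negativity give $f(S)\leq\max\{1,|S|\}\cdot\mu$ for every $S$.

We write $\one_S$ for the characteristic vector of $S$, $x\vee y$ for the coordinate-wise maximum, and $\supp(x)$ for the support of $x$. For $x\in[0,1]^\cN$, the random set $\RR(x)$ contains each $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(x)=\E[f(\RR(x))]$. Its partial derivative
\[
 \partial_uF(x)=\E\big[f(\RR(x)\cup\{u\})-f(\RR(x)\setminus\{u\})\big]
\]
does not depend on $x_u$, and by submodularity it is non-increasing in the other coordinates. In particular, $\partial_uF(x)\leq f(\{u\})$.

\begin{lemma}[Lemma 2.2 of~\cite{BFNS}]\label{lem:bfns}
Let $g$ be a non-negative submodular function, and let $B$ be a random set containing each element with probability at most $p$, not necessarily independently. Then $\E[g(B)]\geq(1-p)g(\varnothing)$.
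\end{lemma}

\begin{corollary}\label{cor:disjoint}
If $x^1,\dots,x^r\in[0,1]^\cN$ have pairwise disjoint supports, then every $O\subseteq\cN$ satisfies $\frac1r\sum_{i=1}^rF(x^i\vee\one_O)\geq(1-\frac1r)f(O)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:bfns} to $g(S)=f(S\cup O)$ and $B=\RR(x^i)$, where $i$ is uniformly random.
\end{proof}

We use swap rounding in the following form, which keeps the space small.

\begin{lemma}\label{lem:round}
Let $p=\sum_l\nu_l\one_{B_l}$ be a convex combination of independent sets of a matroid of rank $k$, and let $0\leq x\leq p$. In polynomial time one can compute a random independent set $S\subseteq\supp(x)$ with $\E[f(S)]\geq F(x)$. This takes $\tilde O(k+|\supp(p)|)$ space, even if the pairs $(\nu_l,B_l)$ are supplied one at a time and $x$ is supplied last.
\end{lemma}
\begin{proof}
Swap rounding~\cite{CVZ} merges the sets $B_l$ one after another into a single independent set $B$, and holds only two sets at a time. It does not query the objective. For every submodular function $g$, it guarantees that $\E[g(B)]$ is at least the multilinear extension of $g$ at $p$. Obtain $S$ by keeping each $u\in B$ independently with probability $x_u/p_u$. For a set $X\subseteq\supp(p)$, let $g(X)$ be the expected value of $f$ after thinning $X$ in this way. Then $g$ is submodular and its multilinear extension at $p$ equals $F(x)$. Hence $\E[f(S)]=\E[g(B)]\geq F(x)$.
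\end{proof}

The last tool is the online conditional gradient method, stated for linear rewards.

\begin{lemma}[\cite{HK}; see also Chapter 7 of~\cite{Hazan}]\label{lem:ocg}
Let $K\subseteq\mathbb{R}^d$ be a polytope of Euclidean diameter at most $D$, and let $\Gamma>0$, an integer $T$ and a point $v_1\in K$ be given. There is a deterministic procedure that, on receiving the $t$-th vector $c_t$ with $\|c_t\|_2\leq\Gamma$, computes a maximizer $b_t$ of one linear function over $K$ and sets $v_{t+1}=(1-\xi_t)v_t+\xi_tb_t$, where $\xi_t\in[0,1]$ is fixed in advance. It stores $O(d)$ numbers, and for every sequence $c_1,\dots,c_T$ and every $v^*\in K$,
\[
 \sum_{t=1}^T\ip{c_t}{v^*-v_t}\leq O(D\Gamma T^{3/4}).
\]
\end{lemma}

\section{Our Reduction}\label{sec:reduction}

In this section $\cI$ is arbitrary. We first define the algorithms to which the reduction applies.

\begin{definition}\label{def:sieve}
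A \emph{sieve} of capacity $C$ is a possibly randomized algorithm that receives distinct elements of $\cN$ one by one, without knowing how many will come. After each arrival it permanently releases some of the elements it holds, so that at most $C$ remain. It is a \emph{$(\rho,\gamma)$-sieve} if, for every fixed input sequence and every $O\in\cI$ all of whose elements appear in the sequence, the set $A$ held at the end satisfies
\begin{equation}\label{eq:sieve}
 \E\Big[\min_{B\subseteq A}f(O\cup B)\Big]\leq\rho\cdot\E[\opt(A)]+\gamma .
\end{equation}
\end{definition}

If $f$ is monotone, the left side of~\eqref{eq:sieve} is $f(O)$, so the condition is just an approximation guarantee. For non-monotone $f$ the left side can be zero, and a single sieve guarantees nothing. Analyses that use monotonicity only in a final step $f(O)\leq f(O\cup B)$ establish~\eqref{eq:sieve} for every $f$. The condition is weaker than the one in the framework of Haba et al.~\cite{HKFK}, who note that theirs is met by suitable versions of the algorithms of~\cite{CK,CGQ}.

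Algorithm~\ref{alg:chain} connects $r$ copies of a sieve. Between arrivals they hold at most $rC$ elements, so the algorithm never stores more than $rC+1$.

\begin{algorithm}[ht]
\caption{\texttt{Chain of Sieves} $(r)$}\label{alg:chain}
\DontPrintSemicolon
Start $r$ independent copies of the sieve.\;
\For{each arriving element $u$}{
 Give $u$ to copy $1$.\;
 \lFor{$i=2$ \KwTo $r$}{give copy $i$, one by one, the elements just released by copy $i-1$.}
 Discard the elements released by copy $r$.\;
}
\Return $U=A_1\cup\dots\cup A_r$, where $A_i$ is the set held by copy $i$.
\end{algorithm}

For $\gamma=0$ and with an exact offline solver, the analysis in~\cite{HKFK} gives the ratio $\frac{r}{r-1}\rho+\frac r2$. The next theorem removes the second term, so the ratio tends to $\rho$ as $r$ grows.

\begin{theorem}\label{thm:reduction}
For every family $\cI$ and every $(\rho,\gamma)$-sieve, the output of Algorithm~\ref{alg:chain} satisfies
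\[
 \rho\cdot\E[\opt(U)]\geq(1-1/r)\cdot f(OPT)-\gamma .
\]
\end{theorem}
\begin{proof}
Let $B_i$ minimize $f(OPT\cup B)$ over $B\subseteq A_i$. The sets $A_i$ are disjoint, so Corollary~\ref{cor:disjoint} gives, in every execution,
\begin{equation}\label{eq:avg}
 \frac1r\sum_{i=1}^rf(OPT\cup B_i)\geq(1-1/r)\cdot f(OPT).
\end{equation}

Fix $i$ and condition on the random bits of copies $1,\dots,i-1$. This fixes the set $W=A_1\cup\dots\cup A_{i-1}$. It also fixes the input of copy $i$, which is an ordering of $\cN\setminus W$. For the analysis only, continue the execution of copy $i$ by giving it the elements of $Z=OPT\cap W$. Let $A'$ be the set it holds afterwards. The extended input is a fixed sequence of distinct elements that contains all of $OPT$, so~\eqref{eq:sieve} holds for $A'$ and $O=OPT$.

Now $A'\subseteq A_i\cup Z$, and this has two consequences. First, $A'\subseteq U$, and so $\opt(A')\leq\opt(U)$. Second, since $Z\subseteq OPT$, every $B\subseteq A'$ satisfies
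\[
 f(OPT\cup B)=f\big(OPT\cup(B\cap A_i)\big)\geq f(OPT\cup B_i).
\]
Substituting both into~\eqref{eq:sieve} and removing the conditioning yields $\E[f(OPT\cup B_i)]\leq\rho\cdot\E[\opt(U)]+\gamma$. Average over $i$ and apply~\eqref{eq:avg}.
\end{proof}

As an illustration, consider a cardinality constraint and an estimate $\tau\leq f(OPT)$. Accept an element if fewer than $k$ are held and its marginal value is at least $\tau/(2k)$. If $|A|=k$, then $f(A)\geq\tau/2$. Otherwise $f(O\cup A)\leq f(A)+\tau/2$. Taking $B=\varnothing$ in the first case and $B=A$ in the second shows that this is a $(1,f(OPT)-\tau/2)$-sieve. Theorem~\ref{thm:reduction} gives $\opt(U)\geq\tau/2-f(OPT)/r$, which recovers the ratio $2+\varepsilon$ of~\cite{AEFNS} when $\tau$ is close to $f(OPT)$.

\section{Our Algorithm for Matroid Constraints}\label{sec:matroid}

From now on $(\cN,\cI)$ is a matroid of rank $k$. Our sieve is Algorithm~\ref{alg:sieve}, which is a version of the algorithm of~\cite{FLNSZ} that never removes an accepted element. Its parameters are an integer $m\geq 20$ and a lowest threshold $\eta>0$. They define
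\[
 q=1-\alpha/m\qquad\text{and}\qquad\theta_j=\eta q^{-j}\quad(j=0,1,2,\dots).
\]
The sieve maintains a vector $a$ and an independent set $I_j$ for each threshold $\theta_j$. Only the non-empty sets $I_j$ are stored. We denote by $d_u$ the value of $\partial_uF(a)$ at the moment $u$ is received.

To keep the presentation simple, we make two assumptions in this section and the next.
\begin{itemize}
\item[(A1)] The lowest threshold satisfies $\mu/(mk)^2<\eta\leq\mu/(mk)$.
\item[(A2)] For each received element $u$, the sieve has an estimate $\tilde d_u$ with $d_u-\eta/m\leq\tilde d_u\leq d_u$.
\end{itemize}
Appendix~\ref{app:scale} removes (A1). If time is unrestricted, we compute $\tilde d_u=d_u$ exactly. Otherwise we sample, as described in Appendix~\ref{app:sampling}.

\begin{algorithm}[ht]
\caption{\texttt{Matroid Sieve} $(m,\eta)$}\label{alg:sieve}
\DontPrintSemicolon
$a\gets0$, and $I_j\gets\varnothing$ for all $j\geq0$.\;
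\For{each received element $u$}{
 Let $w_u$ be the largest threshold $\theta_j\leq\tilde d_u$, or $0$ if $\tilde d_u<\eta$.\;
 $J_u\gets\{j\geq0:\theta_j\leq w_u\text{ and }I_j\cup\{u\}\in\cI\}$.\;
 \lIf{$J_u=\varnothing$}{release $u$.}
 \lElse{add $u$ to $I_j$ for every $j\in J_u$, and set $a_u\gets\sum_{j\in J_u}\frac{\theta_j}{mw_u}$.}
}
\end{algorithm}

\begin{observation}\label{obs:space}
The vector $a$ stays in $[0,1]^\cN$, and $\sum_j|I_j|=O(km\log(mk))$.
\end{observation}
\begin{proof}
The thresholds that are at most $w_u$ sum to at most $w_u/(1-q)=mw_u/\alpha$, so $a_u\leq1/\alpha<1$. If $I_j\neq\varnothing$, then $\theta_j\leq\mu<(mk)^2\eta$, and thus $j=O(m\log(mk))$. Each $I_j$ has at most $k$ elements.
\end{proof}

Fix an execution of Algorithm~\ref{alg:sieve} on some sequence, and let $a$ and $I_j$ denote final values. Let $A=\bigcup_jI_j=\supp(a)$ be the set held at the end. Let $W$ be the set of elements of $\cN$ that the sieve did \emph{not} receive, and put $w_u=0$ for $u\in W$. For copy $i$ of a chain, $W=A_1\cup\dots\cup A_{i-1}$.

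Define $E_j=\{u:w_u\geq\theta_j\}$. These sets are nested, $E_0\supseteq E_1\supseteq\cdots$, and $I_j$ is a maximal independent subset of $E_j$. For an independent set $Z\subseteq W$, let
\[
 r_j(Z)=\rank(E_j\cup Z)-|Z|\qquad\text{and}\qquad G(Z)=\frac1m\sum_{j\geq0}\theta_j\,r_j(Z).
\]
Since $0\leq r_j(Z)\leq r_j(\varnothing)=|I_j|$, we have
\begin{equation}\label{eq:G}
 0\leq G(Z)\leq G(\varnothing)=\ip wa .
\end{equation}
The quantity $G(Z)$ plays two roles. It lower bounds, up to a constant factor, the weight that we can keep alongside $Z$ (Lemma~\ref{lem:layering}). It also upper bounds the weight of the received elements that any other solution can use alongside $Z$ (Lemma~\ref{lem:upper}). The case $Z=\varnothing$ of these lemmata corresponds to the analysis of~\cite{FLNSZ}.

We next describe the fractional solutions that we consider. A \emph{pair} is either $(u,j)$ with $u\in I_j$, or $(u,j)$ with $u\in W$ and $0\leq j<m$. Its \emph{color} is $j\bmod m$. Its \emph{size} $\sigma_{u,j}$ is $\theta_j/(mw_u)$ in the first case and $1/m$ in the second, so all sizes are at most $1/m$. A set $Y$ of pairs is a \emph{layering} if, for each color, the pairs of $Y$ of this color have distinct elements, and these elements form an independent set. We call these $m$ independent sets the \emph{color classes} of $Y$. Define a vector $v(Y)$ by
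\[
 v(Y)_u=\sum_{j\,:\,(u,j)\in Y}\sigma_{u,j}.
\]

\begin{observation}\label{obs:layering}
For every layering $Y$, the vector $v(Y)$ is at most the average of the characteristic vectors of its color classes, and $v(Y)_u\leq a_u$ for all $u\in A$. Moreover, the layerings are the independent sets of a matroid on the pairs.
\end{observation}
\begin{proof}
The first claim holds because sizes are at most $1/m$ and an element appears at most once in each color. The second holds because $a_u$ is the total size of all the pairs of $u$. The layerings form the direct sum of $m$ matroids, one per color, each obtained from $(\cN,\cI)$ by deleting elements and making parallel copies.
\end{proof}

\begin{lemma}\label{lem:layering}
For every independent $Z\subseteq W$, there is a layering $Y^Z$ with $v(Y^Z)=s^Z+\one_Z$, where $0\leq s^Z\leq a$ and
\[
 \beta\ip{w}{s^Z}\geq(\alpha+1)\,G(Z).
\]
Given $Z$, it can be computed greedily from the sets $I_j$.
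\end{lemma}
\begin{proof}
We choose sets $C_j\subseteq I_j$ in decreasing order of $j$, so that $Z,C_j,C_{j+m},C_{j+2m},\dots$ are disjoint and their union is a base of $Z\cup E_j$. If $E_j$ is empty, take $C_j=\varnothing$. In general, $Z\cup C_{j+m}\cup C_{j+2m}\cup\cdots$ is a base of $Z\cup E_{j+m}$ that contains $Z$. Since $I_j$ spans $E_j\supseteq E_{j+m}$, adding elements of $I_j$ greedily extends it to a base of $Z\cup E_j$. Let $C_j$ be the set of added elements. Then $|C_j|=r_j(Z)-r_{j+m}(Z)$.

Let $Y^Z$ consist of the pairs $(u,j)$ with $u\in C_j$, and of all $m$ pairs of every $u\in Z$. This is a layering, and $v(Y^Z)$ has the stated form by Observation~\ref{obs:layering}. Since $\theta_j=q^m\theta_{j+m}$,
\[
 \ip w{s^Z}=\frac1m\sum_{j\geq0}\theta_j\big(r_j(Z)-r_{j+m}(Z)\big)\geq(1-q^m)\,G(Z)\geq(1-e^{-\alpha})\,G(Z).
\]
Finally, $1-e^{-\alpha}=(\alpha+1)/\beta$ by the definition of $\alpha$.
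\end{proof}

We now relate weights to values. Let $a^{<u}$ be the value of $a$ when $u$ is received, so that $d_u=\partial_uF(a^{<u})$. By (A2) and the inequality $1/q\leq1+2/m$, every received element satisfies
\begin{equation}\label{eq:dw}
 w_u\leq d_u\leq(1+3/m)\,w_u\quad\text{if }w_u>0,\qquad\qquad d_u\leq2\eta\quad\text{if }w_u=0 .
\end{equation}

\begin{lemma}\label{lem:lower}
If $0\leq s\leq a$, then $F(s)\geq\ip ws$.
\end{lemma}
\begin{proof}
Raise the coordinates in $A$ from $0$ to $s$ in the order of arrival. Just before $u$ is raised, the current vector is at most $a^{<u}$, so the derivative in direction $u$ is at least $d_u\geq w_u$. The initial value $f(\varnothing)$ is non-negative.
\end{proof}

In the following statements, $\Delta=12f(OPT)/m$.

\begin{lemma}\label{lem:upper}
Let $O\in\cI$ and $Z=O\cap W$. If $0\leq s\leq a$, then
\[
 F(a\vee\one_O)\leq F(s+\one_Z)-\ip ws+G(\varnothing)+\alpha G(Z)+\Delta .
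\]
\end{lemma}
\begin{proof}
Start at $s+\one_Z$. First raise the coordinates in $A$ from $s$ to $a$ in the order of arrival, and then raise the coordinates in $O\setminus Z$ to $1$. Whenever a coordinate $u$ is raised, the current vector is at least $a^{<u}$, so the derivative is at most $d_u$. Hence
\begin{equation}\label{eq:raise}
 F(a\vee\one_O)\leq F(s+\one_Z)+\sum_{u\in A}(a_u-s_u)d_u+\sum_{u\in O\setminus Z}\max\{d_u,0\}.
\end{equation}
By~\eqref{eq:G} and~\eqref{eq:dw}, the first sum is at most $(1+3/m)(G(\varnothing)-\ip ws)$.

We turn to the second sum. If $w_u>0$, summing a geometric series gives $w_u=q\eta+\frac\alpha m\sum_{j:u\in E_j}\theta_j$. Thus, in both cases of~\eqref{eq:dw},
\[
 \max\{d_u,0\}\leq2\eta+(1+3/m)\cdot\frac\alpha m\sum_{j\,:\,u\in E_j}\theta_j .
\]
The set $Z\cup(O\cap E_j)$ is independent and $Z$ is disjoint from $E_j$, so $|O\cap E_j|\leq r_j(Z)$. Therefore the second sum in~\eqref{eq:raise} is at most $2k\eta+(1+3/m)\alpha G(Z)$.

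This proves the lemma with the error term $\frac3m(\alpha+1)G(\varnothing)+2k\eta$ in place of $\Delta$. By Lemmata~\ref{lem:layering} and~\ref{lem:lower}, $(\alpha+1)G(\varnothing)\leq\beta F(s^\varnothing)$. By Observation~\ref{obs:layering} and Lemma~\ref{lem:round},
\begin{equation}\label{eq:s0}
 F(s^\varnothing)\leq\opt(A)\leq f(OPT).
\end{equation}
Also, $k\eta\leq f(OPT)/m$ by (A1). So the error term is at most $(3\beta+2)f(OPT)/m\leq\Delta$.
\end{proof}

The next proposition summarizes the analysis of one sieve. From here on, let
\[
 \lambda=\frac1{\alpha+1}=\frac1{\beta-1}.
\]
The vector $s^*$ in the proposition leaves room for a $\lambda$ fraction of $Z$, because $s^*+\lambda\one_Z$ is a convex combination of $v(Y^\varnothing)$ and $v(Y^Z)$.

\begin{proposition}\label{prop:key}
Let $O\in\cI$, $Z=O\cap W$ and $s^*=(1-\lambda)s^\varnothing+\lambda s^Z$. If $0\leq s\leq a$, then
\[
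 F(a\vee\one_O)\leq F(s+\one_Z)+(\beta-1)F(s)+\beta\ip w{s^*-s}+\Delta .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:layering},
\[
 \beta\ip w{s^*}\geq(\alpha+1)\big[(1-\lambda)G(\varnothing)+\lambda G(Z)\big]=\alpha G(\varnothing)+G(Z)\geq G(\varnothing)+\alpha G(Z),
\]
where the last step uses $\alpha\geq1$ and $G(\varnothing)\geq G(Z)$. Lemma~\ref{lem:upper} now gives
\[
 F(a\vee\one_O)\leq F(s+\one_Z)+(\beta-1)\ip ws+\beta\ip w{s^*-s}+\Delta,
\]
and $\ip ws\leq F(s)$ by Lemma~\ref{lem:lower}.
\end{proof}

The following is Theorem~\ref{thm:exp} under assumption (A1).

\begin{theorem}\label{thm:exp-known}
Assume (A1), and run Algorithm~\ref{alg:chain} with $r=m$ copies of Algorithm~\ref{alg:sieve} that use exact derivatives. Then $O(km^2\log(mk))$ elements are stored, and $\beta\cdot\opt(U)\geq(1-13/m)f(OPT)$.
\end{theorem}
\begin{proof}
Suppose that a sieve receives all the elements of some $O\in\cI$. Then $Z=\varnothing$ and $s^*=s^\varnothing$. Proposition~\ref{prop:key} with $s=s^\varnothing$, together with~\eqref{eq:s0}, gives
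\[
 \min_{B\subseteq A}f(O\cup B)\leq\E[f(O\cup\RR(a))]=F(a\vee\one_O)\leq\beta F(s^\varnothing)+\Delta\leq\beta\opt(A)+\Delta .
\]
So Algorithm~\ref{alg:sieve} is a deterministic $(\beta,\Delta)$-sieve. Apply Theorem~\ref{thm:reduction} and Observation~\ref{obs:space}.
\end{proof}

\section{Post-Processing in Polynomial Time}\label{sec:poly}

We keep the chain of $m$ copies of Algorithm~\ref{alg:sieve}, and replace the computation of $\opt(U)$. Let $L=O(km^2\log(mk))$ be an upper bound on the total size of the sets $I_j$ over all the copies, so that $|U|\leq L$. Each copy is post-processed separately. Fix one, and use the notation of Section~\ref{sec:matroid} for it. Both $A$ and $W$ are subsets of $U$, and hence are in memory.

Proposition~\ref{prop:key} involves the set $Z=OPT\cap W$ in two ways: through the linear term $\ip w{s^*}$, and through $F(s+\one_Z)$. We do not know $Z$. Our plan is to make the second dependence linear as well, and then to optimize both terms together over the polytope
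\[
 K=\operatorname{conv}\{v(Y):Y\text{ is a layering}\}\subseteq[0,1]^{A\cup W}.
\]
By Observation~\ref{obs:layering}, a linear function $\ip c{\cdot}$ is maximized over $K$ by the matroid greedy algorithm with the weights $c_u\sigma_{u,j}$.

The linearization is provided by the next lemma. For $\lambda=1$ it is the comparison behind the $4/9$ guarantee of Aggarwal and Lu~\cite{AL}. We need it for our value of $\lambda$ and with the term $h(\varnothing)$ retained, so we include a proof.

Let $h\colon2^W\to\mathbb{R}_{\geq0}$ be submodular with multilinear extension $H$, and let $z\in[0,1]^W$. Name the elements of $W$ as $1,\dots,\ell$ so that $\kappa_i=z_i(1-z_i)$ is non-decreasing in $i$. Define
\begin{equation}\label{eq:x}
 x_i=\frac{\lambda z_i}{1+\lambda z_i}.
\end{equation}
For $y\in[0,1]^W$, write $(x|y)^i=(x_1,\dots,x_i,y_{i+1},\dots,y_\ell)$, and let
\begin{equation}\label{eq:g}
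 g_i^0=\partial_iH\big((x|0)^i\big),\qquad g_i^1=\partial_iH\big((x|\one_W)^i\big),\qquad g_i=(1-x_i)g_i^0+x_ig_i^1 .
\end{equation}

\begin{lemma}\label{lem:linear}
Every $Z\subseteq W$ satisfies $\lambda h(Z)+h(\varnothing)\leq(1+\lambda/2)^2H(x)+\lambda\ip g{\one_Z-z}$.
\end{lemma}
\begin{proof}
The claim is immediate if $W$ is empty, so assume $\ell\geq1$. By multilinearity, for every $y$,
\begin{equation}\label{eq:step}
 H\big((x|y)^{i-1}\big)-H\big((x|y)^i\big)=(y_i-x_i)\cdot\partial_iH\big((x|y)^i\big).
\end{equation}
By submodularity, the derivative on the right lies in $[g_i^1,g_i^0]$. Summing~\eqref{eq:step} over $i$ for $y=\one_Z$ therefore gives $h(Z)-H(x)\leq\Psi(\one_Z)$, where
\[
 \Psi(y)=\sum_{i=1}^\ell\big[y_i(1-x_i)g_i^0-(1-y_i)x_ig_i^1\big].
\]
The function $\Psi$ is affine with gradient $g$. Hence
\begin{equation}\label{eq:affine}
 h(Z)\leq H(x)+\Psi(z)+\ip g{\one_Z-z}.
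\end{equation}

It remains to bound $\Psi(z)$. Equation~\eqref{eq:x} says that $x_i=\lambda z_i(1-x_i)$, and so
\[
 \lambda\Psi(z)=\sum_{i=1}^\ell x_ig_i^0-\lambda^2\sum_{i=1}^\ell\kappa_i(1-x_i)g_i^1 .
\]
By~\eqref{eq:step} with $y=0$, the first sum equals $H(x)-h(\varnothing)$. For the second, let $H_i=H((x|\one_W)^i)\geq0$ and $\kappa_0=0$. By~\eqref{eq:step} with $y=\one_W$ and summation by parts,
\[
 -\sum_{i=1}^\ell\kappa_i(1-x_i)g_i^1=\sum_{i=1}^\ell\kappa_i(H_i-H_{i-1})=\kappa_\ell H_\ell-\sum_{i=1}^{\ell}(\kappa_i-\kappa_{i-1})H_{i-1}\leq\frac{H(x)}4 .
\]
Here we used the order of the $\kappa_i$, the bound $\kappa_\ell\leq1/4$, and $H_\ell=H(x)$. Thus $\lambda\Psi(z)\leq(1+\lambda^2/4)H(x)-h(\varnothing)$. Multiply~\eqref{eq:affine} by $\lambda$ and substitute this bound.
\end{proof}

We now associate a fractional solution $\varphi(v)$ and a reward vector $c(v)$ with every $v\in K$. Write $v=v_A+v_W$, where the two parts are supported on $A$ and on $W$. Let
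\[
 s=(1-\lambda)s^\varnothing+\lambda v_A .
\]
By Observation~\ref{obs:layering}, $0\leq s\leq a$. The function $h(X)=F(s+\one_X)$, defined for $X\subseteq W$, is non-negative and submodular, and its multilinear extension is $H(y)=F(s+y)$. Let $x$ and $g$ be given by~\eqref{eq:x} and~\eqref{eq:g} for this $h$ and for $z=v_W$. Define
\[
 \varphi(v)=s+x,\qquad\qquad c(v)_u=\begin{cases}\beta\lambda^2w_u&\text{if }u\in A,\\ \lambda g_u&\text{if }u\in W.\end{cases}
\]
Neither vector depends on $OPT$. Since $x\leq\lambda v_W$, we have
\begin{equation}\label{eq:feasible}
 \varphi(v)\leq(1-\lambda)\,v(Y^\varnothing)+\lambda v\in K .
\end{equation}

\begin{lemma}\label{lem:certificate}
Let $Z=OPT\cap W$ and $v^*=v(Y^Z)\in K$. For every $v\in K$,
\[
 \lambda F(a\vee\one_{OPT})\leq(1+\lambda/2)^2F(\varphi(v))+\ip{c(v)}{v^*-v}+\lambda\Delta .
\]
\end{lemma}
\begin{proof}
Multiply Proposition~\ref{prop:key} by $\lambda$, and use $\lambda(\beta-1)=1$ and $s^*-s=\lambda(s^Z-v_A)$. This gives
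\[
 \lambda F(a\vee\one_{OPT})\leq\lambda h(Z)+h(\varnothing)+\beta\lambda^2\ip w{s^Z-v_A}+\lambda\Delta .
\]
By Lemma~\ref{lem:linear}, $\lambda h(Z)+h(\varnothing)\leq(1+\lambda/2)^2F(\varphi(v))+\lambda\ip g{\one_Z-v_W}$. Since $v^*=s^Z+\one_Z$, the two linear terms add up to $\ip{c(v)}{v^*-v}$.
\end{proof}

Algorithm~\ref{alg:post} makes the term $\ip{c(v)}{v^*-v}$ small on average. It uses an unbiased estimate of $c(v)$, in which each derivative in~\eqref{eq:g} is replaced by the marginal value of the element with respect to one sampled set. All the sets involved are subsets of $U$, so their values lie in $[0,L\mu]$. As $\beta\lambda^2<1$, $\lambda<1$ and $w_u\leq\mu$, every coordinate of the estimate has absolute value at most $L\mu$. We may therefore apply Lemma~\ref{lem:ocg} with $D=\sqrt L$ and $\Gamma=L^{3/2}\mu$. Choose $T=O(m^4L^8)$ so that its bound is at most $T\mu/m$.

\begin{algorithm}[ht]
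\caption{\texttt{Post-Processing of One Copy}}\label{alg:post}
\DontPrintSemicolon
Compute $Y^\varnothing$, set $v_1\gets v(Y^\varnothing)$, and draw $t^*$ uniformly from $\{1,\dots,T\}$.\;
\For{$t=1$ \KwTo $T$}{
 Using fresh random bits, compute the unbiased estimate $c_t$ of $c(v_t)$.\;
 Give $c_t$ to the procedure of Lemma~\ref{lem:ocg}, and obtain $v_{t+1}\in K$.\;
}
\Return an independent set $S$ obtained by rounding $\varphi(v_{t^*})$ with Lemma~\ref{lem:round}.
\end{algorithm}

\begin{lemma}\label{lem:post}
For constant $m$, Algorithm~\ref{alg:post} can be implemented in polynomial time and $\tilde O(k)$ space. Its output satisfies
\[
 \Big(\beta+\frac1{4(\beta-1)}\Big)\cdot\E[f(S)]\geq F(a\vee\one_{OPT})-\frac{15}{m}f(OPT).
\]
\end{lemma}
\begin{proof}
There are $O(mL)$ pairs, so each iteration takes polynomial time and $\tilde O(k)$ space. The point $v_{t^*}$ is a convex combination of $v(Y^\varnothing)$ and of the vectors of the layerings found by the greedy algorithm before iteration $t^*$. The coefficients are known as soon as $t^*$ is drawn. By~\eqref{eq:feasible} and Observation~\ref{obs:layering}, $\varphi(v_{t^*})$ is then at most a convex combination, with known coefficients, of the color classes of these layerings. We supply each color class to the rounding procedure when it is produced, so the layerings need not be stored. The rounding uses its own random bits and does not affect the iterations. Hence Lemma~\ref{lem:round} gives $\E[f(S)]\geq\E[F(\varphi(v_{t^*}))]$.

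The point $v^*$ is fixed before Algorithm~\ref{alg:post} starts, and $v_t$ is determined before $c_t$ is sampled. So, by the choice of $T$,
\[
 \E\big[\ip{c(v_{t^*})}{v^*-v_{t^*}}\big]=\frac1T\,\E\Big[\sum_{t=1}^T\ip{c_t}{v^*-v_t}\Big]\leq\frac\mu m\leq\frac{f(OPT)}m .
\]
Take expectations in Lemma~\ref{lem:certificate} for $v=v_{t^*}$, and divide by $\lambda$, to get
\[
 F(a\vee\one_{OPT})\leq\frac{(1+\lambda/2)^2}\lambda\cdot\E[f(S)]+\frac{1/\lambda+12}m\cdot f(OPT).
\]
To conclude, note that $1/\lambda<3$ and that $(1+\lambda/2)^2/\lambda=1/\lambda+1+\lambda/4=\beta+\frac1{4(\beta-1)}$.
\end{proof}

The following is Theorem~\ref{thm:poly} under our two assumptions.

\begin{theorem}\label{thm:poly-known}
Consider any execution of Algorithm~\ref{alg:chain} with $m$ copies of Algorithm~\ref{alg:sieve} in which (A1) and (A2) hold. Run Algorithm~\ref{alg:post} for every copy, and let $\hat S$ be the best of the $m$ outputs. Then
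\[
 \Big(\beta+\frac1{4(\beta-1)}\Big)\cdot\E[f(\hat S)]\geq(1-16/m)\cdot f(OPT).
\]
\end{theorem}
\begin{proof}
The vectors $a$ of the $m$ copies have disjoint supports. Average Lemma~\ref{lem:post} over the copies, and apply Corollary~\ref{cor:disjoint}.
\end{proof}

\appendix

\section{Estimating the Largest Singleton Value}\label{app:scale}

This appendix removes (A1) by the guessing technique of~\cite{BMKK}. Let $\mu_t$ be the maximum of $f(\varnothing)$ and the singleton values of the first $t$ elements. While the $t$-th element is processed, the \emph{active} guesses are the integer powers $\eta$ of $mk$ with
\[
 \mu_t/(mk)^2<\eta\leq\mu_t .
\]
There are at most two of them. We run a separate chain for each active guess. A chain starts empty when its guess becomes active, and is deleted when the guess stops being active. While a guess is active, every weight is at most $\mu_t<(mk)^2\eta$, so Observation~\ref{obs:space} applies to its chain.

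If $\mu=0$, then $f$ is identically zero and we return $\varnothing$. Otherwise, let $\hat\eta$ be the unique power of $mk$ in the interval $(\mu/(mk)^2,\ \mu/(mk)]$. It satisfies (A1), and it is active from the first time that $\mu_t\geq\hat\eta$ until the stream ends. Every element $u$ that arrives earlier has $f(\{u\})<\hat\eta$. Had the chain of $\hat\eta$ been running from the start, each of its copies would have set $w_u=0$ and released $u$ without changing its state. So the final state of this chain is that of an execution on the entire stream. It is the only chain that we post-process.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $m=\lceil75/\varepsilon\rceil$. Run the chains above with exact derivatives, and return the best independent subset of the set $U$ that belongs to $\hat\eta$. By Theorem~\ref{thm:exp-known}, the approximation ratio is at most $\beta/(1-13/m)\leq\beta+\varepsilon$, and $O(k\varepsilon^{-2}\log(2k/\varepsilon))$ elements are stored. Each derivative, as well as the final solution, is computed by enumerating subsets of the stored elements. This takes $\tilde O(k)$ space and $2^{\tilde O(k)}$ time, and uses no randomness.
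\end{proof}

\section{Approximating the Multilinear Extension}\label{app:sampling}

This appendix supplies the estimates of (A2) by sampling, as in~\cite{AF}. Suppose that a copy with an active guess $\eta$ receives the $t$-th element $u$ of the stream. It averages
\[
 \big\lceil8m^6k^4L^2\ln(8m^2t^2)\big\rceil
\]
independent samples of $f(\RR(a)\cup\{u\})-f(\RR(a))$, and subtracts $\eta/(2m)$ from the average to obtain $\tilde d_u$.

Each sample has mean $d_u$ and lies in $[-L\mu_t,\,f(\{u\})]$. In particular, $\tilde d_u\leq f(\{u\})$ always holds. So the space bound and the argument of Appendix~\ref{app:scale} are valid whether or not the estimates are accurate. The range of a sample has length at most $2L\mu_t<2L(mk)^2\eta$. By Hoeffding's inequality, conditioned on the past, the average deviates from $d_u$ by more than $\eta/(2m)$ with probability at most $1/(4m^2t^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
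Let $m=\lceil75/\varepsilon\rceil$. Run the chains of Appendix~\ref{app:scale} with the sampled estimates, and post-process the chain of $\hat\eta$ as in Theorem~\ref{thm:poly-known}. The time is polynomial and the space is $\tilde O(k)$, by Observation~\ref{obs:space} and Lemma~\ref{lem:post}.

For the elements that precede the activation of $\hat\eta$, we may take $\tilde d_u=d_u$ in the analysis. By a union bound over the remaining elements and the $m$ copies, (A2) fails for this chain with probability at most $\sum_{t\geq1}m/(4m^2t^2)\leq1/m$. Theorem~\ref{thm:poly-known} applies to every execution in which (A2) holds, and in the other executions the output has non-negative value. Hence
\[
 \Big(\beta+\frac1{4(\beta-1)}\Big)\cdot\E[f(\hat S)]\geq\Big(1-\frac1m\Big)\Big(1-\frac{16}m\Big)f(OPT)\geq\Big(1-\frac{17}m\Big)f(OPT).
\]
Since $\beta+\frac1{4(\beta-1)}=3.2626\ldots$ and $m\geq75/\varepsilon$, the approximation ratio exceeds this constant by at most~$\varepsilon$.
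\end{proof}

\section{A Sieve for Matching Constraints}\label{app:matching}

Here $\cN$ is the edge set of a graph, $\cI$ is the family of its matchings, and $k$ is an upper bound on their size. We verify that the algorithm of Levin and Wajc~\cite{LW} for monotone functions, with a lowest threshold added, is a sieve. The calculation follows theirs.

\begin{corollary}
For every constant $\varepsilon\in(0,1]$, there is a deterministic single-pass semi-streaming $(3+2\sqrt2+\varepsilon)$-approximation algorithm, with unrestricted running time, for maximizing a non-negative submodular function over the matchings of a graph.
\end{corollary}
\begin{proof}
Let $b=1+1/\sqrt2$ and $m=\Theta(1/\varepsilon)$, and let $\eta$ satisfy (A1). Every vertex $x$ has a potential $\pi_x$, which is initially $0$. When an edge $e=\{x,y\}$ is received, let $w_e=f(A\cup\{e\})-f(A)$, where $A$ is the set currently held. If $w_e<\max\{\eta,\,b(\pi_x+\pi_y)\}$, release $e$. Otherwise keep $e$, and add $\delta_e=w_e-\pi_x-\pi_y\geq(1-1/b)w_e$ to both potentials.

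Keeping an edge at $x$ multiplies $\pi_x$ by at least $b$, and leaves it in $[(1-1/b)\eta,\ \mu]$. So each vertex has $O(\log(mk))$ kept edges. Since $2k$ vertices cover all the edges, the capacity is $O(k\log(mk))$.

At the end, build a matching $S\subseteq A$ greedily in reverse order of arrival. The weight of an edge $e\in S$ is at least $\delta_e$ plus the $\delta$-values of the earlier kept edges that meet it. Every edge of $A\setminus S$ meets a later edge of $S$. Thus $w(S)\geq\delta(A)$, and submodularity gives $f(S)\geq f(\varnothing)+\delta(A)$. The final potentials sum to $2\delta(A)$. Hence every matching $O$ of received edges satisfies
\[
 f(O\cup A)\leq f(\varnothing)+w(A)+w(O\setminus A)\leq f(\varnothing)+\Big(\frac b{b-1}+2b\Big)\delta(A)+k\eta\leq(3+2\sqrt2)f(S)+k\eta .
\]
So this is a $(3+2\sqrt2,\ f(OPT)/m)$-sieve, and we apply Theorem~\ref{thm:reduction} with $r=m$. An edge with $f(\{e\})<\eta$ is released without a change of state, so $\eta$ can be guessed as in Appendix~\ref{app:scale}.
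\end{proof}

\end{document}
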